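\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathcal{P}}
\def\Prob{\mathbb{P}}
\def\E{\mathbb{E}}
\def\middlebinom{\binom{n}{\lfloor n/2\rfloor}}

\title{Counting in the Boolean lattice without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Treglown and Wagner used graph containers to show that there are at most
$2^{(1+o(1))H(n,t)}$ binary $t$ error correcting codes of length $n$ when
$t=o((n/\log^2 n)^{1/3})$, where $H(n,t)$ is the Hamming bound. We replace their argument with a
short induction and one application of the Cauchy--Schwarz inequality. In this way we:
\begin{itemize}
\item[(i)] Prove their bound for all $t=o(n/\log^2 n)$ and every fixed alphabet, which includes the
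whole range that Dong, Mani and Zhao later treated with containers;
\item[(ii)] Extend the range of their bound on the number of transportation codes;
\item[(iii)] Recover their counts of tilted and two-coloured Sperner families, and their random
version of Katona's intersection theorem.
\end{itemize}
\end{abstract}

\section{Introduction}
Codes, antichains and intersecting families are all independent sets in suitable graphs. Often an
averaging argument shows that no such set has more than $H$ elements, and one would like to know
that there are at most $2^{(1+o(1))H}$ of them. Balogh, Treglown and Wagner~\cite{btw} proved
several results of this kind. Our main concern is their partial answer to a question of
Sapozhenko~\cite[Theorem~5.1]{btw}: if $t=o((n/\log^2n)^{1/3})$, then the number of binary $t$ error
correcting codes of length $n$ is at most $2^{(1+o(1))H(n,t)}$, where $H(n,t)$ is the Hamming bound.

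Their proof runs the algorithm of Kleitman and Winston~\cite{kw}, which assigns a fingerprint and a
container to each code. The run is split into two stages, each with its own supersaturation lemma,
and one then sums over the fingerprints. Dong, Mani and Zhao~\cite{dmz} reached $t\le10\sqrt n$,
over any fixed alphabet, with two further supersaturation lemmas and an early stopping rule. They
dealt with larger $t$ by means of the Elias bound.

Here we give a proof for $t=o(n/\log^2 n)$ which has no fingerprints, containers, stopping rule or
stages. The idea is that deleting a vertex of maximum degree $d$ should be charged a factor of
$1+\log(d+1)/d$. Lemma~\ref{lem:ind} shows, by a single inductive step, that these factors can simply
be multiplied together. It then remains to bound the size of a set of maximum degree $d$, and the
Cauchy--Schwarz inequality does this for all $d$ at once.

Several of the ingredients are known. Branching on a vertex of maximum degree is the idea behind the
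Kleitman--Winston algorithm. The closest relatives of Lemma~\ref{lem:ind} that we know of are the
single-threshold counting lemmas of Samotij's survey~\cite[Lemma~1]{sam} and of Buci\'c, Fox and
Pham~\cite{bfp}, the two-stage method of~\cite{bmt}, and the dyadic iteration sketched
in~\cite[Section~3.1]{sam}. Our lemma can be viewed as a closed form for all such multi-stage counts.
Checking a product bound against the deletion recurrence is a familiar technique (see~\cite{sssz}),
and piecewise linear potentials are used in the analysis of branching algorithms~\cite{djw}. The
second moment count is the one behind~\cite[Lemma~5.3]{btw}. The decay of the intersection of two
Hamming balls was exploited in~\cite{dmz}; we estimate it by sampling a point of one ball, as do Kim,
Liu and Tran~\cite{klt}.

The complete proof of the main theorem consists of Fact~\ref{fact:y}, Lemmas~\ref{lem:ind}
and~\ref{lem:count}, and Section~\ref{sec:ecc}. The remainder of the paper deduces from the same
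lemmas the other counting and probabilistic theorems for which~\cite{btw} uses containers. We treat
transportation codes in Section~\ref{sec:trans}, Sperner-type families in Section~\ref{sec:sperner}
and intersecting families in Section~\ref{sec:katona}. No result from~\cite{btw} or~\cite{dmz} is
assumed.

\section{Notation and preliminaries}
Let $\P(n)$ be the power set of $[n]:=\{1,\dots,n\}$. We use $\log$ for the logarithm to base $2$ and
$\ln$ for the natural logarithm. For a graph $G$, put
$$Z(G,\lambda):=\sum_I\lambda^{|I|},$$
where $I$ ranges over the independent sets of $G$, including the empty set. Thus $Z(G,1)$ is the
number of independent sets.

\begin{fact}\label{fact:y}
Let $y_0:=1$ and $y_d:=\log(d+1)/d$ for $d\ge1$. Then
\begin{itemize}
\item[(i)] $1=y_0\ge y_1\ge y_2\ge\dots>0$;
\item[(ii)] $y_d(1+y_d)^d\ge1$ for all $d\geq 0$;
\item[(iii)] $\sum_{1\le d<M}y_d\le\log^2M$ for every positive integer $M$.
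\end{itemize}
\end{fact}
\begin{proof}
Concavity of the logarithm gives (i), and also gives $x\le\log(1+x)$ for $0\le x\le1$. Taking $x=y_d$
yields $(1+y_d)^d\ge d+1$, and (ii) follows. Taking $x=1/d$ yields $\sum_{1\le d<M}1/d\le\log M$, and
(iii) follows.
\end{proof}

\section{The counting lemmas}
The following lemma takes the place of the container algorithm. Until Section~\ref{sec:katona} we
only need $\lambda=1$ and $x_d=y_d$.

\begin{lemma}\label{lem:ind}
Let $\lambda>0$ and $x_0\ge x_1\ge\dots>0$ satisfy $x_d(1+x_d)^d\ge\lambda$ for all $d$. Let $G$ be a
graph and let $b_0,b_1,\ldots\ge0$ be reals such that, for all $d$, every induced subgraph of $G$ with
maximum degree $d$ has at most $b_0+\dots+b_d$ vertices. Then
$$Z(G,\lambda)\le\prod_{d\ge0}(1+x_d)^{b_d}.$$
\end{lemma}
\begin{proof}
Starting at $0$, lay out consecutive intervals $J_0,J_1,\dots$ of lengths $b_0,b_1,\dots$. Let $g$ be
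the non-increasing function equal to $\ln(1+x_d)$ on $J_d$, and set $F(m):=\exp\int_0^m g$. Since
$F(|V(G)|)$ is at most the stated product, it suffices to show that $Z(G[U],\lambda)\le F(|U|)$ for
all $U\subseteq V(G)$.

We use induction on $m:=|U|$; both sides equal $1$ when $m=0$. Let $v$ be a vertex of maximum degree
$d$ in $G[U]$. Then $m\le b_0+\dots+b_d$, so $g\ge\ln(1+x_d)$ on $(0,m)$. An independent set either
omits $v$, or contains $v$ and omits its $d$ neighbours. Hence
\begin{align*}
Z(G[U],\lambda)&\le F(m-1)+\lambda F(m-1-d)\\
&\le F(m-1)\left(1+\frac{\lambda}{(1+x_d)^{d}}\right)\le F(m-1)(1+x_d)\le F(m).\qedhere
\end{align*}
\end{proof}

Let $K$ be a random subset of a finite set $X$, and call $I\subseteq X$ \emph{scattered} if
$|I\cap K|\le1$ with probability one. Suppose that
\begin{equation}\label{eq:cover}
\Prob(v\in K)\ge1/H\quad\text{for all }v\in X.
\end{equation}
By averaging, a scattered set has at most $H$ elements. The next lemma turns this into a counting
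result, provided that the probabilities
$$w_v(u):=\Prob(u\in K\mid v\in K)$$
decay reasonably quickly.

\begin{lemma}\label{lem:count}
Assume \eqref{eq:cover}. Let $0<\delta\le1/2$ and let $M\ge2$ be an integer. Suppose that, for every
$v\in X$ and every integer $j\ge1$, at most $M^{j-1}$ elements $u\in X$ (including $v$ itself) satisfy
$w_v(u)>\delta^j$. Then the number of scattered sets is at most
$$2^H\exp\left(12\,\delta H\log^2M\right).$$
\end{lemma}
\begin{proof}
Join distinct $u,v\in X$ when $\Prob(u,v\in K)>0$. The scattered sets are the independent sets of the
resulting graph $G$. Put $a_d:=\delta^j$ for $M^{j-1}\le d<M^j$. As $w_v(v)=1$, the hypothesis shows
that the $d$th largest of the numbers $w_v(u)$ with $u\ne v$ is at most $a_d$.

Suppose that $G[U]$ has maximum degree $d$, and let $Y:=|U\cap K|$. Then
$$(\E Y)^2\le\E Y^2=\sum_{v\in U}\Prob(v\in K)\sum_{u\in U}w_v(u)\le(1+a_1+\dots+a_d)\,\E Y,$$
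so $|U|\le H\,\E Y\le H(1+a_1+\dots+a_d)$. Lemma~\ref{lem:ind}, with $\lambda=1$, $x_d=y_d$, $b_0=H$
and $b_d=Ha_d$ for $d\geq 1$, now gives $Z(G,1)\le2^H\exp(H\sum_{d\ge1}a_dy_d)$. Finally, by
Fact~\ref{fact:y}(iii),
\[
\sum_{d\ge1}a_dy_d\le\sum_{j\ge1}\delta^j\log^2(M^j)
\le\delta\log^2M\sum_{j\ge1}\frac{j^2}{2^{j-1}}=12\,\delta\log^2M.\qedhere
\]
\end{proof}

\section{Error correcting codes and transportation codes}
\subsection{The main theorem: counting $t$ error correcting codes}\label{sec:ecc}
The \emph{Hamming distance} between two words of $[q]^n$ is the number of coordinates where they
differ. A subset of $[q]^n$ is a \emph{$t$ error correcting code} if its members are pairwise at
distance at least $2t+1$. Let $B(v)$ be the set of words within distance $t$ of $v$. Its size
$V:=\sum_{i\le t}\binom ni(q-1)^i$ does not depend on $v$, and the \emph{Hamming bound} is
$H_q(n,t):=q^n/V$. Theorem~5.1 of~\cite{btw} is contained in the case $q=2$ of the following result.

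\begin{theorem}\label{thm:main}
Let $q\ge2$ and $1\le t\le n/8$, and write $H:=H_q(n,t)$. The number of $t$ error correcting codes in
$[q]^n$ is at most
$$2^H\exp\left(\frac{192\,t\log^2(qn)}{n}\,H\right).$$
In particular, it is at most $2^{(1+o(1))H}$ if $q$ is fixed and $t=o(n/\log^2n)$.
\end{theorem}
\begin{proof}
Let $K$ be the ball $B(z)$ around a uniformly random word $z$. Every code is scattered, and
$$\Prob(v\in K)=1/H,\qquad w_v(u)=|B(u)\cap B(v)|/V.$$
Suppose that $u$ and $v$ differ on a set $D$ of exactly $\ell\ge1$ coordinates, and put
$h:=\lceil\ell/2\rceil$. In each coordinate of $D$, any word differs from $u$ or from $v$. It therefore
differs from one of these two words in at least $h$ coordinates of $D$.

For a uniformly random point of a ball, the set of coordinates where it differs from the centre has
size at most $t$, and is uniformly distributed given its size. So this set contains $h$ prescribed
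coordinates with probability at most $(t/n)^h$. Applying this to both balls, and using
$\binom\ell h\le2^{\ell-1}$, we obtain
$$w_v(u)\le2\binom\ell h\left(\frac tn\right)^h\le\left(\frac{4t}n\right)^h.$$

Set $\delta:=4t/n$. If $w_v(u)>\delta^j$, then $u$ is within distance $2j-2$ of $v$. There are at most
$(qn)^{2j-2}$ such words, since each arises from $v$ by $2j-2$ operations of writing a symbol in a
coordinate. Now apply Lemma~\ref{lem:count} with $M=(qn)^2$.
\end{proof}

For $t=0$ there are of course exactly $2^H$ codes. We do not reprove the part of~\cite{dmz} that rests
on the Elias bound, which gives $2^{o(H)}$ codes when
$10\sqrt n<t\le(1-1/q)n-C_q\sqrt{n\log n}$.

\subsection{Counting transportation codes}\label{sec:trans}
Let $k\le n/2$ and let $X$ be the set of unordered pairs of disjoint $k$-subsets of $[n]$. The
\emph{transportation distance} between $\{A,B\}$ and $\{A',B'\}$ is the minimum of
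$|A\setminus A'|+|B\setminus B'|$ over the two labellings of the second pair. A
\emph{$2$-$(n,k,2t+1)$-code} is a subset of $X$ with pairwise distances at least $2t+1$. Brightwell
and Katona~\cite{bk} showed that its size is at most
$$H(n,k,2t+1):=\frac12\binom n{k-t}\binom{n-k+t}{k-t}\Big/\binom kt^2.$$
The corresponding counting result was proved in~\cite[Theorem~5.6]{btw} for
$t=o((k/\log^2n)^{1/3})$. We obtain it for $t=o(k/\log^2n)$.

\begin{theorem}
Let $1\le t\le k/4$ and $H:=H(n,k,2t+1)$. The number of $2$-$(n,k,2t+1)$-codes is at most
$2^H\exp(96\,Ht(\log^2n)/k)$.
\end{theorem}
\begin{proof}
Let $z$ be a uniformly random unordered pair of disjoint $(k-t)$-sets. Let $K$ consist of those
$\{A,B\}\in X$ for which $A$ contains one member of $z$ and $B$ contains the other. Then
$\Prob(v\in K)=1/H$ for all $v$. Any two members of $K$ are within distance $2t$, so codes are
scattered.

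Given that $v=\{A,B\}\in K$, the pair $z$ is obtained by deleting independent, uniformly random
$t$-subsets from $A$ and $B$. Let $u=\{A',B'\}$ be at distance $\ell\ge1$ from $v$. If $u\in K$ then,
for one of the two labellings of $u$, all of $(A\setminus A')\cup(B\setminus B')$ was deleted. Hence
$w_v(u)\le2(t/k)^\ell\le\delta^\ell$, where $\delta:=2t/k$.

Thus $w_v(u)>\delta^j$ forces $u$ to be within distance $j-1$ of $v$. Such a $u$ is specified by a
list of $j-1$ pairs $(a,a')\in[n]^2$, each of which replaces $a$ by $a'$ in the member of $v$ that
contains $a$ (we pad the list with pairs having $a=a'$). So Lemma~\ref{lem:count} applies with
$M=n^2$.
\end{proof}

\section{Sperner-type families}\label{sec:sperner}
When $K$ is always small, the decay required in Lemma~\ref{lem:count} comes for free.

\begin{cor}\label{cor:small}
Assume \eqref{eq:cover} and let $1/n\le\delta\le1/2$. If $|K|\le n$ always and $w_v(u)\le\delta$ for
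all $u\ne v$, then there are at most $2^{(1+O(\delta\log^2n))H}$ scattered sets.
\end{cor}
\begin{proof}
Take $M=n^3$ in Lemma~\ref{lem:count}. The hypothesis is clear for $j=1$. For $j\ge2$, since
$\sum_uw_v(u)\le n$, at most $n\delta^{-j}\le n^{j+1}\le M^{j-1}$ elements have $w_v(u)>\delta^j$.
\end{proof}

\subsection{Tilted families and antichains}
Let $0\le p<q$ be coprime. A family in $\P(n)$ is \emph{$(p,q)$-tilted Sperner} if no two distinct
members $A,B$ satisfy $q|A\setminus B|=p|B\setminus A|$. The next result
is~\cite[Theorem~4.1]{btw} with an explicit error term. For $(p,q)=(0,1)$ it gives Kleitman's
theorem~\cite{kl} on the number of antichains. The random family in the proof is a cyclic form of
the one that Leader and Long~\cite{ll} used for the extremal problem.

\begin{theorem}\label{thm:tilt}
For fixed coprime $0\le p<q$, the number of $(p,q)$-tilted Sperner families in $\P(n)$ is
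$$2^{\left(q-p+O\left((\log^2n)/n\right)\right)\middlebinom}.$$
\end{theorem}
\begin{proof}
Put $r:=q-p$ and $H:=r\middlebinom$. By coprimality, a forbidden pair has $|A\setminus B|=ip$ and
$|B\setminus A|=iq$ for some $i\ge1$, so $|B|-|A|\ge r$. The subfamilies of the $r$ middle layers
therefore give the lower bound.

Call $s$ \emph{central} if $|s-n/2|\le n/(10q)$, and let $X$ consist of the sets of central size. By
the Chernoff bound only $o(H/n)$ sets lie outside $X$, so it suffices to count families inside $X$.
Place the elements of $[n]$ in a uniformly random order on the positions $\mathbb Z/n\mathbb Z$. Let
$C_s$ be the set of elements in positions
$$p\lfloor s/r\rfloor+1,\ \dots,\ p\lfloor s/r\rfloor+s.$$
Independently choose a uniformly random residue $c$ modulo $r$, and let $K$ consist of the $C_s$ with
$s$ central and $s\equiv c\pmod r$. Then $|K|\le n$, and
$\Prob(A\in K)=1/\bigl(r\binom n{|A|}\bigr)\ge1/H$ for $A\in X$.

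Suppose that $s$ and $s+ir$ are central, with $i\ge1$. Then $iq\le n/5$ and $2n/5\le s\le3n/5$. In
passing from $C_s$ to $C_{s+ir}$, the first position advances by $ip$ and the last by $iq$, so exactly
$ip$ elements leave and $iq$ enter. Hence tilted Sperner families in $X$ are scattered.

Now condition on $A\in K$. A larger member of $K$, of a given size, meets $[n]\setminus A$ in a
uniformly random $iq$-set, and a smaller member misses a uniformly random $iq$-subset of $A$. Here
$1\le iq\le n/5$, while $A$ and $[n]\setminus A$ each have at least $2n/5$ elements. So
$w_A(B)\le3/n$ for all $B\ne A$, and Corollary~\ref{cor:small} gives the upper bound.
\end{proof}

\subsection{Two colours}
Call a family in $\P(n)$ \emph{two-part Sperner} if, for some partition $[n]=R\cup W$ into colour
classes, it has no members $A\subsetneq B$ with $B\setminus A$ inside one class. The following
is~\cite[Theorem~7.6]{btw}. The chain partition we use comes from the standard proof of the
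corresponding extremal theorem of Katona and Kleitman.

\begin{theorem}
There are $2^{(1+o(1))\middlebinom}$ two-part Sperner families in $\P(n)$.
\end{theorem}
\begin{proof}
Put $H:=\middlebinom$. Antichains give the lower bound. For the upper bound we may fix the partition,
at the cost of a factor $2^n$, and assume $|R|\le|W|$. If $|R|\le n^{3/4}$, then sorting the members
by their intersection with $R$ gives $2^{|R|}$ antichains in the power set of $W$. As
$2^{|R|}\binom{|W|}{\lfloor|W|/2\rfloor}=(1+o(1))H$, we are done by Theorem~\ref{thm:tilt}.

Otherwise let $X$ consist of the sets containing between one third and two thirds of each class. By
the Chernoff bound this omits $o(H)$ sets. By~\cite{btk}, the power set of an $m$-set can be
partitioned into chains, each of which has one set of every size from $i$ to $m-i$ for some $i$.
Doing this for $R$ and for $W$ partitions $\P(n)$ into grids. An $a\times b$ grid contains
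$\min\{a,b\}$ sets of size $\lfloor n/2\rfloor$, and splits into $\min\{a,b\}$ parallel lines. Thus
$\P(n)$ is partitioned into $H$ chains, each varying in only one colour class.

Pick one of these chains uniformly at random, apply a uniformly random colour-preserving permutation,
and intersect with $X$ to obtain $K$. Then \eqref{eq:cover} holds, $|K|\le n$, and the subfamilies of
$X$ that we are counting are scattered. If $B\ne A$ and $w_A(B)>0$, then $A\triangle B$ is a
non-empty proper subset of $C\cap A$ or of $C\setminus A$ for some class $C$. So $B$ has at least
$n^{3/4}/3$ images under the colour-preserving permutations that fix the set $A$. These images have
the same value of $w_A$, and $K$ contains at most one of them. Hence Corollary~\ref{cor:small} applies
with $\delta=3n^{-3/4}$.
\end{proof}

\section{Intersecting families in a random set system}\label{sec:katona}
A family is \emph{$t$-intersecting} if any two of its members share at least $t\ge1$ elements. Let
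$\P(n,p)$ contain each subset of $[n]$ independently with probability $p$. We finish by
proving~\cite[Theorem~6.5]{btw}, for which we use Lemma~\ref{lem:ind} with a small value of $\lambda$.

\begin{theorem}
Let $p=2^{-o(\sqrt n\log n)}$ and $t=o(\sqrt n)$. With probability $1-o(1)$, the maximum size of a
$t$-intersecting subfamily of $\P(n,p)$ is $(1/2+o(1))p2^n$.
\end{theorem}
\begin{proof}
The $(1/2-o(1))2^n$ sets of size at least $(n+t)/2$ form a $t$-intersecting family, so the Chernoff
bound gives the lower bound. For the upper bound, let $G$ be the graph on $\P(n)$ that joins distinct
disjoint sets, and let $\alpha$ be the largest size of an independent set of $G$ inside $\P(n,p)$. It
suffices to bound $\alpha$. Fix $0<\gamma<1/2$, let $n$ be large, and put
$k:=\lfloor\gamma\sqrt n/2\rfloor$ and $D:=\lceil\gamma n^{k/2}\rceil$. Note that $pD\to\infty$.

We first show that $G[U]$ has maximum degree at least $D$ whenever $|U|>(1/2+\gamma)2^n$. Choose
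$A\in\P(n)$ uniformly, and obtain $B$ by deleting $k$ random elements from $[n]\setminus A$ (or all of
them, if there are fewer). Given its size, $B$ is uniform. By unimodality, shifting the distribution
$\mathrm{Bin}(n,1/2)$ by one moves it by $2^{-n}\middlebinom\le1/\sqrt n$ in total variation. So $B$
is within $k/\sqrt n\le\gamma/2$ of uniform. Hence, with probability at least
$3\gamma/2-o(1)\ge\gamma$, we have $A,B\in U$ and $|A|\le2n/3$. Given any $A$ with $|A|\le2n/3$, the
set $B$ is uniform over $\binom{n-|A|}k\ge(n/(3k))^k\ge n^{k/2}$ neighbours of $A$. Thus some $A\in U$
has at least $D$ neighbours in $U$.

Apply Lemma~\ref{lem:ind} with $\lambda=\gamma p$, $b_0=(1/2+\gamma)2^n$, $b_D=2^n$ and all other
$b_d=0$. We may take $x_d=\lambda$ for $d<D$ and $x_d=\gamma\lambda$ for $d\ge D$, because
$(1+\gamma\lambda)^D\to\infty$. Since subsets of an independent set are independent,
$$\E(1+\gamma)^\alpha\le\E\,Z(G[\P(n,p)],\gamma)=Z(G,\gamma p)
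\le\exp\bigl(\gamma(1/2+2\gamma)p2^n\bigr).$$
As $\ln(1+\gamma)\ge\gamma/(1+\gamma)$, Markov's inequality gives
$$\Prob\bigl(\alpha\ge(1+\gamma)(1/2+3\gamma)p2^n\bigr)\le\exp(-\gamma^2p2^n)=o(1).$$
Letting $\gamma\to0$ completes the proof.
\end{proof}

\end{document}
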